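\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The 3D Couette flow below the transition threshold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bedrossian, Germain
and Masmoudi on Gevrey perturbations of size $c_0\mathbf{Re}^{-1}$ of the 3D
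Couette flow: the solution is global, follows the lift-up effect, and
converges to a streak with enhanced dissipation and inviscid damping. The
proof is a bootstrap on one norm of the velocity in the original coordinates.
For short times we integrate two ODEs for each frequency. For long times the
streamwise-dependent modes are smaller than any power of the viscosity, and
one commutator estimate controls their interaction with the streak. The
argument covers every Gevrey class and gives the exact damping rate $t^{-2}$.
We also correct the $L^4$ decay exponent in the original statement.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

Let $(y,0,0)^T+u$ solve the incompressible Navier--Stokes equations for
$(x,y,z)\in\T\times\R\times\T$, with viscosity $\nu=\mathbf{Re}^{-1}\in(0,1]$.
The perturbation satisfies
\begin{equation}\label{NS}
\cL u+u^2e_1+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad
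\cL:=\partial_t+y\partial_x-\nu\Delta .
\end{equation}
Bedrossian, Germain and Masmoudi \cite[Theorem 1]{BGM1} described the global
dynamics of \eqref{NS} for Gevrey data of size $\epsilon\le c_0\nu$. The
purpose of this paper is to prove their theorem by elementary energy estimates.

\subsection{History and context}

The linear theory of \eqref{NS} goes back to Kelvin \cite{Kelvin} and Orr
\cite{Orr}. The flow is linearly stable, but perturbations can be strongly
amplified before they decay. This raises the question of how small the data
must be, in terms of $\nu$, to rule out transition; see \cite{TTRD,SH}.

The work \cite{BGM1} showed that $\epsilon\le c_0\nu$ suffices in
Gevrey-$\frac1s$ regularity for $s>1/2$. Its proof uses coordinates that depend
on the solution, weights derived from a model of nonlinear resonances,
paraproducts, a family of elliptic lemmas, and about twenty bootstrap
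hypotheses. Sobolev data of size $\nu^{3/2}$ were treated in \cite{BGM3}.

Wei and Zhang \cite{WZ} reached the size $c_0\nu$ in $H^2$, and theirs is the
simplest proof of this threshold known to us. It couples five energy
functionals. Its core is a study of the linearization around the streak, through
a good unknown which has to be decomposed further. This approach underlies the
results for the channel \cite{CWZ} and for $\T\times\R^2$ \cite{CYY}. The
theorem of \cite{WZ} needs much less regularity than that of \cite{BGM1}, and
we do not reprove it. On the other hand, it does not contain the Gevrey bounds
on the profile or the pointwise inviscid damping of \cite{BGM1}.

\subsection{Linearized equations and streaks}\label{sec:lin}

Write $f_0$ for the average of $f$ in $x$, and $f_{\neq}=f-f_0$. In the
linearization of \eqref{NS},
\[
u_0^1(t)=e^{\nu t\Delta}(u^1_{in\,0}-tu^2_{in\,0}),\qquad \cL\Delta u^2=0 .
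\]
The first formula is the \emph{lift-up effect} \cite{EP}, by which $u_0^1$
grows to size $\epsilon/\nu$. For smooth data the second gives decay of
$u^2_{\neq}$ like $\jap t^{-2}e^{-c\nu t^3}$. These two factors are
\emph{inviscid damping} and \emph{enhanced dissipation}. One therefore expects
the solution to approach a \emph{streak}, that is, a solution independent of
$x$. The streak modifies the shear that mixes $u_{\neq}$. As in \cite{BGM1},
this is recorded by the function $\psi(t,y,z)$ solving
\begin{equation}\label{psi}
(\partial_t+u_0^2\partial_y+u_0^3\partial_z-\nu\Delta)(t\psi)=u_0^1-tu_0^2,
\qquad (t\psi)|_{t=0}=0 .
\end{equation}

\subsection{Statement of result}

For a frequency $\xi=(k,\eta,l)\in\Z\times\R\times\Z$ put
$|\xi|_1=|k|+|\eta|+|l|$, and let
$\norm f_{\G^\lambda}=\|e^{\lambda|\xi|_1^s}\hat f\|_2$. The average of $f$ in
$(x,z)$ is denoted by $f_{00}$.

\begin{theorem}\label{thm}
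Let $s\in(0,1)$ and $\lambda_0>\lambda'>0$. There are $c_{00},c_1,K_0>0$,
depending only on $s,\lambda_0,\lambda'$, with the following property. Let
$\nu\in(0,1]$, $c_0\le c_{00}$ and $\epsilon\le c_0\nu$, and let
$u_{in}=u_S+u_R$ be divergence free with
\begin{equation}\label{data}
\norm{u_S}_{\G^{\lambda_0}}
+e^{K_0\nu^{-\frac{3s}{2(1-s)}}}\norm{u_R}_{H^3}\le\epsilon .
\end{equation}
Then the unique classical solution of \eqref{NS} with data $u_{in}$ is global.
Put $t_\star=0$ if $u_R=0$ and $t_\star=\nu^{1/2}$ otherwise, and let
\[
E(t)=\exp\big(-c_1\min(\nu t^3,t^s)\big),\qquad\text{so that}\qquad
E(t)\lesssim\jap{\nu t^3}^{-\alpha}\ \text{ for every }\alpha\ge0 .
\]
For $t\ge t_\star$ and $\alpha\ge0$ the following hold, with constants
depending only on $s,\lambda_0,\lambda',\alpha$.
\begin{itemize}
\item[(i)] Lift-up:
\begin{subequations}\label{lift}
\begin{align}
\norm{u_0^1(t)-e^{\nu t\Delta}(u^1_{in\,0}-tu^2_{in\,0})}_{\G^{\lambda'}}
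&\lesssim c_0^2,\\
\norm{u_0^j(t)-e^{\nu t\Delta}u^j_{in\,0}}_{\G^{\lambda'}}
&\lesssim c_0\epsilon,\qquad j=2,3 .
\end{align}
\end{subequations}
\item[(ii)] Size and decay of the streak:
\begin{subequations}
\begin{gather}
\norm{u_0^1(t)}_{\G^{\lambda'}}\lesssim\min(\epsilon\jap t,c_0),\quad
\norm{u_0^2(t)}_{\G^{\lambda'}}\lesssim\epsilon\jap{\nu t}^{-\alpha},\quad
\norm{u_0^3(t)}_{\G^{\lambda'}}\lesssim\epsilon,\label{streak}\\
\norm{u_0^1(t)-e^{\nu t\partial_y^2}u^1_{in\,00}}_4
\lesssim\frac{c_0}{\jap{\nu t}^{7/8}},\quad
\norm{u_0^3(t)-e^{\nu t\partial_y^2}u^3_{in\,00}}_4
\lesssim\frac{\epsilon}{\jap{\nu t}^{7/8}}.\label{L4}
\end{gather}
\end{subequations}
\item[(iii)] Enhanced dissipation and inviscid damping:
\begin{subequations}
\begin{align}
\norm{u_{\neq}(t,x+ty+t\psi(t,y,z),y,z)}_{\G^{\lambda'}}
&\lesssim\epsilon E(t),\label{ED}\\
\norm{u^2_{\neq}(t,x+ty+t\psi(t,y,z),y,z)}_{\G^{\lambda'}}
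&\lesssim\epsilon\jap t^{-2}E(t),\label{ID}\\
\norm{\psi(t)-u_0^1(t)}_{\G^{\lambda'}}&\lesssim\epsilon\jap t^{-1}.\label{psiest}
\end{align}
\end{subequations}
\end{itemize}
For $t<t_\star$ the same estimates hold with $L^2$ in place of $\G^{\lambda'}$.
\end{theorem}

\begin{remark}
In \cite{BGM1} one needs $s>1/2$, part (i) is stated for $t<1/\nu$, and part
(iii) has $\jap{\nu t^3}^{-\alpha}$ in place of $E(t)$, with a loss
$\jap t^{\delta_1}$ on the first two components. Thus Theorem \ref{thm} contains
\cite[Theorem 1]{BGM1}, except at the two points below, where the statement in
the June 2015 version cannot hold as printed.
\end{remark}

\begin{remark}[The $L^4$ rate]
It is stated in \cite{BGM1} that $\norm{u_0^1}_4\lesssim c_0\jap{\nu t}^{-1/4}$
and $\norm{u_0^3}_4\lesssim\epsilon\jap{\nu t}^{-1/4}$. The derivation uses a
planar Gagliardo--Nirenberg inequality which fails on $\R\times\T$, and both
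bounds are false in general. Indeed, $u=(f,0,f)$ with
$f=e^{\nu t\partial_y^2}f_{in}(y)$ solves \eqref{NS}. Let $\hat f_{in}$ be a
small multiple of $|\eta|^{-a}\mathbf 1_{|\eta|\le1}$, with $\frac14<a<\frac12$.
Then \eqref{data} holds. Rescaling $\eta$ shows that
$(\nu t)^{\frac38-\frac a2}\norm{f(t)}_4$ has a positive limit as $t\to\infty$,
and $\frac38-\frac a2$ takes every value in $(\frac18,\frac14)$.

By \eqref{L4} and the one-dimensional heat kernel bounds, both estimates hold
with the exponent $1/8$, which is therefore sharp. They hold with $1/4$ if in
addition $\norm{u_{in\,00}}_{L^{4/3}(\R)}\lesssim\epsilon$.
\end{remark}

\begin{remark}[The initial layer]
If $u_R$ is only in $H^3$, the solution has no Gevrey bound at $t=0$. The proof
in \cite{BGM1} also obtains such bounds only after a positive time. Enlarging
$K_0$ replaces $\nu^{1/2}$ by any fixed fraction of it.
\end{remark}

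\subsection{Discussion of Theorem \ref{thm}}

We split time at
\begin{equation}\label{T}
T=\nu^{-\frac1{3-s}},\qquad\text{the time at which }\nu t^3=t^s .
\end{equation}

Before $T$, a small loss of Gevrey radius adds the damping rate $\nu t^2$ to
the viscous rate $\nu|\xi|^2$ at every frequency with $k\ne0$. The transient
growth of the linearized flow costs one derivative. The nonlinearity costs
either one more derivative or, through $u_0^1=O(\epsilon t)$, one power of $t$.
All errors thus have size $\epsilon(|\xi|^2+t^2)$, and are absorbed when
$\epsilon\ll\nu$.

After $T$ the streak becomes too large for this argument. But by then
$u_{\neq}$ has gained the factor $e^{-cT^s}$, so we can afford to lose any
fixed power of $\nu$. With such a loss the stability of the streak is easy.
A multiplier of size at most $C\nu^{-2}$ produces a damping that dominates the
whole linear pressure, and the streak changes that damping only by a relative
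amount $O(c_0)$. This replaces the change of coordinates of \cite{BGM1} and the
good unknown of \cite{WZ}. The function $\psi$ plays no part in the bootstrap.

Several ingredients are borrowed, although we prove all that we use.
The unknowns of \S\ref{sec:short} are the classical Orr--Sommerfeld and Squire
variables \cite{SH}, and the linear estimate there is close to those of
\cite[\S3]{WZ}. Treating short and long times by different energies is an idea
of Wei and Zhang in 2D \cite{WZ2}. Time-dependent Gevrey weights go back to
\cite{FT}. The gain in Gevrey products and the exchange of regularity for decay
are used in \cite{BM,BMV,BGM1}. The multiplier $m$ of \S\ref{sec:long} is a
ghost weight in the spirit of \cite{Alinhac,Zillinger}. It is closely related
to the weight $w$ of \cite{BGM1} on one critical interval, and to the multiplier
$m$ of \cite{BGM3}. The structure of the equations for $u_0$ and $\psi$ is taken
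from \cite{BGM1}. To our knowledge, the new points are the splitting
\eqref{T}, the weight \eqref{A2}, and the resulting treatment of the streak.

\subsection{Notations and conventions}

Superscripts on vectors denote components, $\T=\R/2\pi\Z$, $|\xi|$ is the
Euclidean norm, and $\jap a=(1+|a|^2)^{1/2}$. Integrals in $\xi$ include the
sums over $k$ and $l$. We identify a Fourier multiplier with its symbol, and
$\PP$ is the Leray projection. The constants $c,C>0$ and those implicit in
$\lesssim$ depend only on $s,\lambda_0,\lambda'$, and on $\alpha$ or $N$ when
these appear. We often use that
\begin{equation}\label{gap}
|\xi|\ge1\text{ on the Fourier support of }f-f_{00},\qquad
w^2_{00}=0\ \text{ if }w\in L^2\text{ and }\nabla\cdot w=0 .
\end{equation}
A dot denotes $\partial_t-k\partial_\eta$, the derivative along the
\emph{characteristics} $t\mapsto(k,\eta_0-kt,l)$. Their flow preserves $d\xi$,
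and $\widehat{\cL f}=\dot{\hat f}+\nu|\xi|^2\hat f$.

\section{Outline of the proof}

\subsection{Splitting the velocity}

We separate the one large component by writing
\[
U=u_0^1,\qquad v=u-Ue_1 .
\]
Then $v$ is divergence free, $v_{\neq}=u_{\neq}$, $v_0=(0,u_0^2,u_0^3)$, and
\begin{equation}\label{split}
u\cdot\nabla u=v\cdot\nabla v+U\partial_xu_{\neq}+(v\cdot\nabla U)e_1 .
\end{equation}

\subsection{Design of the norm}

Let $\delta=(\lambda_0-\lambda')/5$,
$\lambda_1=\lambda_0-2\delta=\lambda'+3\delta$ and $\beta=\min(\delta/4,1/64)$.
Fix $\kappa\in[\frac12,1)$, $\theta\in(0,\frac12]$ and $K_0$ such that
\begin{equation}\label{par}
\lambda'\kappa^{-s}\le\lambda'+\delta,\qquad
\Big(\frac2s+\lambda_0\Big)(2\theta)^s\le\frac\beta2,\qquad
K_0\ge\lambda_0\max\big(5,(20\lambda_0)^{\frac s{1-s}}\big).
\end{equation}
Put $L=K_0\nu^{-\frac{3s}{2(1-s)}}$ if $u_R\neq0$, and $L=\infty$ if $u_R=0$.
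For $0\le t\le T$ let
\[
\lambda(t)=\lambda_0-\delta-\delta\nu t^{3-s}\ge\lambda_1,\qquad
\phi(t,r)=\min\big(\lambda(t)r^s,\ L+\nu tr/20\big).
\]
The second entry of the minimum serves only to admit the rough part $u_R$.
Our weight $A(t,\xi)$ is defined by
\begin{align}
\Phi&=1+|k|+|\eta+kt|+|l|,
&A&=\Phi^2e^{\phi(t,\Phi)+\beta\nu t^3|k|^s}&&(t\le T),\label{A1}\\
\Phi&=1+|k|+|\eta+(1-\theta)kt|+|l|+\kappa\theta|k|t,
&A&=\Phi^2e^{\lambda_1\Phi^s}&&(t>T).\label{A2}
\end{align}
In \eqref{A1}, $\Phi$ is constant along characteristics. In \eqref{A2} it
decreases strictly along them for $k\ne0$, except where the viscosity is strong.
In both cases $\Phi$ is subadditive in $\xi$, equals $1+|\xi|_1$ when $k=0$,
and satisfies
\begin{equation}\label{Phi}
\int\Phi^{-4}\,d\xi\lesssim1,\qquad |(k,\eta+kt,l)|_1\le\Phi/\kappa,\qquad
\text{and}\quad\Phi\ge\theta|k|t/2\ \text{ if }t>T .
\end{equation}
We write $\norm f_A=\norm{A(t)f}_2$ and
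\[
\norm f_{X_t}^2=\sup_{[0,t]}\norm f_A^2+\nu\int_0^t\norm{\nabla f}_A^2\,d\tau,
\qquad
\norm F_{Y_t}^2=\nu^{-1}\int_0^t\norm{|\nabla|^{-1}F}_A^2\,d\tau .
\]

\subsection{Main energy estimate}

\begin{proposition}[Bootstrap]\label{boot}
There are $K\ge1$ and $c_{00}>0$, depending only on $s,\lambda_0,\lambda'$,
such that the following holds for data as in Theorem \ref{thm}. If $u$ solves
\eqref{NS} on $[0,t_1]$ with $\norm u_{X_{t_1}}<\infty$ and
$\norm v_{X_{t_1}}\le2K\epsilon$, then $\norm v_{X_{t_1}}\le K\epsilon$.
\end{proposition}

After some preparation in \S\ref{sec:tools}, we estimate $u_0$ in
\S\ref{sec:zero}, $u_{\neq}$ before $T$ in \S\ref{sec:short}, and $u_{\neq}$
after $T$ in \S\ref{sec:long}. In these three sections we assume the hypotheses
of Proposition \ref{boot}, that $t\le t_1$, and that $K^2c_0\le1$. In
particular $Kc_0\le c_0^{1/2}$ is small. We prove
$\norm v_{X_{t_1}}\le C\epsilon$ with $C$ independent of $K$, and then choose
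$K\ge C$. Theorem \ref{thm} is deduced in \S\ref{sec:end}.

\section{Multiplier tools}\label{sec:tools}

\subsection{Time dependence of the weight}

\begin{lemma}\label{lem:A}
We have $\norm{\jap\nabla u_{in}}_{A}\lesssim\epsilon$ at $t=0$, and
$\phi(t,r)=\lambda(t)r^s$ for $t_\star\le t\le T$. The damping rate
$d:=\nu|\xi|^2-\dot A/A$ satisfies, almost everywhere,
\begin{equation}\label{d}
d\ge\tfrac12\nu|\xi|^2+
\begin{cases}\beta\nu t^2|k|^s,&t<T,\\ c|k|\Phi^{s-1},&t>T.\end{cases}
\end{equation}
At time $T$ the weight can only drop:
\begin{equation}\label{jump}
A(T+,\xi)\le e^{-\beta|kT|^s/2}A(T,\xi).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{data} and
$\phi(0,r)=\min((\lambda_0-\delta)r^s,L)$. For the second, let $t\ge\nu^{1/2}$.
If $r^{1-s}\ge20\lambda_0\nu^{-3/2}$ then $\lambda_0r^s\le\nu tr/20$.
Otherwise $\lambda_0r^s\le L$ by \eqref{par}.

For $t<T$ we have $\dot A/A=\partial_t\phi+3\beta\nu t^2|k|^s$, so we must show
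\begin{equation}\label{d1}
\partial_t\phi(t,\Phi)+4\beta\nu t^2|k|^s\le\tfrac12\nu|\xi|^2 .
\end{equation}
If the second entry of $\phi$ is active, then $t\le1$ and
$\lambda_0\Phi^s\ge K_0$. Hence $5\le\Phi\le1+4|\xi|$, so $|\xi|\ge1$ and
$\partial_t\phi=\nu\Phi/20\le\nu|\xi|^2/4$. If the first entry is active, then
$\partial_t\phi\le-2\delta\nu t^{2-s}\Phi^s$. When $t\le1$ or
$|\eta|\ge|k|t/2$ we have $t^2|k|^s\le4|\xi|^2$, and \eqref{d1} follows from
$\beta\le1/64$. In the remaining case the first entry is active and
$\Phi\ge|k|t/2$. Then $\partial_t\phi\le-\delta\nu t^2|k|^s$, and \eqref{d1}
follows from $4\beta\le\delta$.

For $t>T$ write $A=e^{g(\Phi)}$, where
$s\lambda_1r^{s-1}\le g'(r)\le(2+\lambda_0)r^{s-1}$ for $r\ge1$. We may assume
$k\neq0$. If $\eta/k>-(1-\theta)t$, then $\dot\Phi=-(1-\kappa)\theta|k|$, which
gives \eqref{d}. Otherwise $\dot\Phi$ is larger by $2\theta|k|$, and
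$|\xi|\ge|k|t/2$. By \eqref{Phi}, \eqref{par} and $t^{s-1}\le\nu t^2$, the
extra term in $\dot A/A$ is
\[
2\theta|k|g'(\Phi)\le4(2+\lambda_0)\theta^s|k|^st^{s-1}
\le2\beta\nu k^2t^2\le\tfrac12\nu|\xi|^2 .
\]

Finally, $\Phi(T+)\le\Phi(T)+a$ with $a=2\theta|k|T$. Since
$\lambda(T)=\lambda_1$ and $\nu T^3=T^s$,
\[
A(T+)/A(T)\le(1+a)^2e^{\lambda_1a^s-\beta|kT|^s}.
\]
Now \eqref{jump} follows from $\log(1+a)\le a^s/s$ and \eqref{par}.
\end{proof}

Along characteristics, the equation $\cL f=F$ is the ODE
$(A\hat f)^{\displaystyle\cdot}+dA\hat f=A\hat F$. By \eqref{d} and
\eqref{jump} we therefore have, in the time-integrated sense,
\begin{equation}\label{energy}
\frac{d}{dt}\norm f_A^2+\nu\norm{\nabla f}_A^2\le2|\langle Af,AF\rangle| .
\end{equation}
By Cauchy--Schwarz, if $\cL f=F_1+F_2$ then
\begin{equation}\label{linear}
\norm f_{X_t}\lesssim\norm{f(0)}_A+\int_0^t\norm{F_1}_A\,d\tau+\norm{F_2}_{Y_t}.
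\end{equation}

\subsection{Product estimates}

For interacting frequencies we always write
\[
\xi=\zeta+\xi',\qquad \xi'=(k',\eta',l'),\qquad
r=\min\big(\Phi(t,\zeta),\Phi(t,\xi')\big).
\]
Since $r^{-2}\le\Phi(\zeta)^{-2}+\Phi(\xi')^{-2}$ and
$\norm{\Phi^{-2}h}_1\lesssim\norm h_2$ by \eqref{Phi}, Young's inequality gives
\begin{equation}\label{young}
\Big\|\int r^{-2}|h_1(\zeta)||h_2(\xi-\zeta)|\,d\zeta\Big\|_{L^2_\xi}
\lesssim\norm{h_1}_2\norm{h_2}_2 .
\end{equation}
We now fix the constant in $E(t)$ as
$c_1=\min\big(\beta,(1-s)\lambda_1(\theta/2)^s,\frac\delta2(\theta/2)^s\big)$.

\begin{lemma}\label{lem:prod}
We have
\begin{equation}\label{kernel}
A(\xi)\le4r^{-2}A(\zeta)A(\xi')\times
\begin{cases}1,&t\le T,\\ e^{-(1-s)\lambda_1r^s},&t>T.\end{cases}
\end{equation}
Consequently
\begin{equation}\label{alg}
\norm{fh}_A\lesssim\norm f_A\norm h_A,\qquad
\norm{(f_{\neq}h_{\neq})_0}_A\lesssim E(t)\norm{f_{\neq}}_A\norm{h_{\neq}}_A ,
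\end{equation}
and for every divergence-free $w$,
\begin{equation}\label{bilinear}
\norm{\jap\nabla(w\cdot\nabla f)}_{Y_t}\lesssim\nu^{-1}\norm w_{X_t}\norm f_{X_t}.
\end{equation}
\end{lemma}

\begin{proof}
Subadditivity gives $\Phi(\xi)\le2\Phi(\zeta)\Phi(\xi')/r$. The function
$\phi(t,\cdot)$ is nonnegative, nondecreasing and concave, so the exponent in
\eqref{A1} is subadditive in $\xi$. For $t>T$ use
$(a+r)^s\le a^s+sr^s$ for $a\ge r$. This proves \eqref{kernel}, and
\eqref{young} gives the first part of \eqref{alg}.

In the second part, $k=0$ and $k'\ne0$. For $t\le T$ the last term of the
exponent in \eqref{A1} then improves \eqref{kernel} by $e^{-2\beta\nu t^3}$. For
$t>T$ we have $r\ge\theta t/2$.

By \eqref{gap}, $w\cdot\nabla f=\nabla\cdot(wf-w_{00}f_{00})$, and so
\[
\norm{|\nabla|^{-1}\jap\nabla(w\cdot\nabla f)}_A
\le\norm{w\cdot\nabla f}_A+\norm{wf-w_{00}f_{00}}_A
\lesssim\norm w_A\norm{\nabla f}_A+\norm{\nabla w}_A\norm f_A .
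\]
Taking the $L^2$ norm in time gives \eqref{bilinear}.
\end{proof}

\section{Zero frequencies}\label{sec:zero}

By \eqref{split}, the average of \eqref{NS} in $x$ is
\begin{equation}\label{zero}
\cL u_0^j=-\big(\PP(v\cdot\nabla v)\big)^j_0\quad(j=2,3),\qquad
\cL U=-u_0^2-v_0\cdot\nabla U-(v\cdot\nabla v^1)_0 .
\end{equation}
Apply $\jap\nabla$ and use \eqref{linear} and \eqref{bilinear}. The first
equation gives
\begin{equation}\label{v0}
\norm{\jap\nabla v_0}_{X_t}\lesssim\epsilon+\nu^{-1}K^2\epsilon^2\lesssim\epsilon .
\end{equation}
In the second, the source $\jap\nabla u_0^2$ contributes $O(\epsilon t)$ if it
is treated as $F_1$. By \eqref{gap} it contributes $O(\epsilon/\nu)$ if it is
treated as $F_2$. Thus
\[
\norm{\jap\nabla U}_{X_t}\lesssim\epsilon+\epsilon\min(t,\nu^{-1})+Kc_0\norm U_{X_t}.
\]
The last term is absorbed, and we obtain
\begin{equation}\label{U}
\norm{\jap\nabla U}_{X_t}\lesssim\min(\epsilon\jap t,c_0).
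\end{equation}

\section{Non-zero frequencies: short times}\label{sec:short}

In this section $t\le T$ and $k\ne0$. Let $F=-(u\cdot\nabla u)_{\neq}$. By
\eqref{split},
\[
-F=(v\cdot\nabla v)_{\neq}+\partial_x(Uu_{\neq})+(u_{\neq}\cdot\nabla U)e_1 ,
\]
so \eqref{alg} and \eqref{U} give
\begin{equation}\label{F}
\norm{\partial_x^{-1}F}_A\lesssim K\epsilon\norm{\nabla v}_A
+\epsilon\jap t\norm{u_{\neq}}_A .
\end{equation}

Put $q=\Delta u^2_{\neq}$ and $\omega=\partial_zu^1_{\neq}-\partial_xu^3_{\neq}$.
Since $\Delta p_{\neq}=\nabla\cdot F-2\partial_xu^2$, these solve
\begin{equation}\label{OSS}
\cL q=(\partial_x^2+\partial_z^2)F^2-\partial_y(\partial_xF^1+\partial_zF^3),
\qquad
\cL\omega=-\partial_zu^2_{\neq}+\partial_zF^1-\partial_xF^3 .
\end{equation}
Let $\rho=(k^2+l^2)^{1/2}$, which is constant along characteristics, and define
\[
Z_1=\frac{A|\hat q|}{|k|\rho},\qquad Z_2=\frac{A|\hat\omega|}{\rho},\qquad
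Z=Z_1+Z_2 .
\]
Incompressibility gives $\rho^2|\hat u|^2=|\xi|^{-2}|\hat q|^2+|\hat\omega|^2$,
and hence
\begin{equation}\label{Zu}
A|\hat u|\le Z\le2|\xi|A|\hat u| .
\end{equation}
In Fourier variables, the terms containing $F$ in \eqref{OSS} are at most
$\rho|\xi||\hat F|$ and $\rho|\hat F|$ respectively. With
$h=|\xi|A|\hat F|/|k|$ and $\gamma=|k|\rho/|\xi|^2$, we get
\[
\dot Z_1+dZ_1\le h,\qquad \dot Z_2+dZ_2\le h+\gamma Z_1 .
\]
Add these and multiply by $2Z$. Since $4hZ\le dZ^2+4h^2/d$ and
$d\ge\nu|\xi|^2/2$,
\[
(Z^2)^{\displaystyle\cdot}+dZ^2\le8\nu^{-1}|A\hat F/k|^2+2\gamma Z^2 .
\]
Along any characteristic,
\[
\int_\R\gamma\,dt=\int_\R\frac{|k|\rho}{\rho^2+(\eta_0-kt)^2}\,dt=\pi .
\]
We apply Gr\"onwall's inequality on each characteristic and then integrate over
all of them. By Lemma \ref{lem:A}, \eqref{Zu} and \eqref{F},
\begin{align*}
\norm{Z(t)}_2^2+\nu\int_0^t\norm{(|\xi|+\tau)Z}_2^2\,d\tau
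&\lesssim\epsilon^2+\nu^{-1}\int_0^t\norm{\partial_x^{-1}F}_A^2\,d\tau\\
&\lesssim\epsilon^2+(K^2c_0)^2\epsilon^2
+c_0^2\,\nu\int_0^t\jap\tau^2\norm{u_{\neq}}_A^2\,d\tau .
\end{align*}
The last term is finite, and by \eqref{Zu} it is absorbed on the left for $c_0$
small. Therefore
\begin{equation}\label{short}
\norm{Z(t)}_2+\norm{u_{\neq}}_{X_t}\lesssim\epsilon\qquad(t\le T).
\end{equation}

This also contains the inviscid damping. Indeed $A|\hat u^2|=\gamma Z_1$. From
$\rho\le\Phi$ and $|k|(1+t)\le\Phi+|\xi|\le2\Phi|\xi|$ we get
$\gamma\lesssim\Phi^3\jap t^{-2}$, so
\begin{equation}\label{shortID}
\norm{\Phi^{-3}u^2_{\neq}}_A\lesssim\epsilon\jap t^{-2}\qquad(t\le T).
\end{equation}

\section{Non-zero frequencies: long times}\label{sec:long}

In this section $t>T$ and $k\neq0$.

\subsection{The equation and the multiplier}

Let $S=u^2_{\neq}+u_{\neq}\cdot\nabla U$. By \eqref{split},
\[
\cL u_{\neq}+U\partial_xu_{\neq}+Se_1+(v\cdot\nabla v)_{\neq}+\nabla p_{\neq}=0,
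\qquad
\Delta p_{\neq}=-2\partial_xS-\nabla\cdot(v\cdot\nabla v)_{\neq}.
\]
Since $S$ does not involve $u^1_{\neq}$, we can make the term $Se_1$ small by
rescaling that component. Set
\[
\sigma=\nu^{1/3}/8,\qquad\Sigma=\operatorname{diag}(\sigma,1,1),\qquad
W=\Sigma u_{\neq},\qquad B=\Sigma(2\nabla\Delta^{-1}\partial_x-e_1).
\]
Then $S=W^2+W\cdot\nabla U$, and
\begin{equation}\label{W}
\cL W-BW^2=-U\partial_xW+B(W\cdot\nabla U)-\Sigma\PP\nabla\cdot(v\otimes v)_{\neq}.
\end{equation}

Write $b=\jap{\eta/k}$. As $|\xi|\ge|k|b$, the symbol of $B$ satisfies
$|B|\le2/b+\sigma$. To dominate it, let $R=3\nu^{-1/3}$ and define
\[
m(\xi)=\exp\Big(3\int_{-\infty}^{\eta/k}\frac{\mathbf 1_{|\tau|\le R}}{\jap\tau}\,d\tau\Big),
\qquad M=mA,\qquad \Gamma=\sigma+\frac1b+|k|\Phi^{s-1}.
\]
The integral of $\jap\tau^{-1}$ over an interval of length $a$ is at most
$2\log(1+a)$. Hence
\begin{equation}\label{m}
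1\le m\lesssim\nu^{-2},\qquad\text{and}\qquad
m(\xi)\le(1+|\zeta|_1)^6\,m(\xi')\quad\text{if }k=k'.
\end{equation}
If $|\eta/k|<R$ then $-\dot m/m=3/b$. If $|\eta/k|>R$ then $\dot m=0$ and
$3/b\le\nu|\xi|^2/4$. Moreover $\nu|\xi|^2/4+1/b\ge2\sigma$, as one sees by
comparing $b$ with $\nu^{-1/3}$. Together with \eqref{d}, these facts give
\begin{equation}\label{coercive}
\nu|\xi|^2-\frac{\dot M}{M}-|B|
\ \ge\ \frac14\nu|\xi|^2+\frac1b-\sigma+c|k|\Phi^{s-1}
\ \gtrsim\ \nu|\xi|^2+\Gamma .
\end{equation}

\subsection{The commutator}

The next lemma shows that the terms containing $U$ in \eqref{W} are controlled
by the same rate $\Gamma$.

\begin{lemma}\label{lem:M}
Let $t>T$ and $k,k'\ne0$. For every $N\ge0$,
\begin{equation}\label{M1}
M(\xi)+M(\xi')\lesssim r^{-N}A(\zeta)M(\xi').
\end{equation}
If moreover $k=k'$, then
\begin{equation}\label{M2}
|k|\,|M(\xi)-M(\xi')|+|B(\xi)|M(\xi)
\lesssim r^{-2}\sqrt{\Gamma(\xi)\Gamma(\xi')}\,A(\zeta)M(\xi').
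\end{equation}
\end{lemma}

\begin{proof}
We claim that $m(\xi)\lesssim r^6m(\xi')$. If $r\ge\theta t/2$, this follows
from \eqref{m} and $\nu^{-2}\le t^6$. If $r<\theta t/2$, then \eqref{Phi} forces
$r=\Phi(\zeta)$ and $k=k'$. So $r=1+|\zeta|_1$, and \eqref{m} applies again.
The claim and the exponential gain in \eqref{kernel} give the bound on $M(\xi)$
in \eqref{M1}. The bound on $M(\xi')$ follows from
$A(\zeta)\ge e^{\lambda_1r^s}$.

By \eqref{M1} with $N=4$, it suffices to bound the left side of \eqref{M2} by
\begin{equation}\label{M3}
Cr^2\sqrt{\Gamma(\xi)\Gamma(\xi')}\,\big(M(\xi)+M(\xi')\big).
\end{equation}
Suppose first that $r=\Phi(\xi')$. Then $|k|\le r$ and
$r\gtrsim t\ge\nu^{-1/3}$, so that $\Gamma\ge\sigma\gtrsim1/r$ at every
frequency. Since $|B|\le3$, the bound follows.

Otherwise $r=1+|\zeta|_1$. Regard the symbols as functions of
$(\eta,l)\in\R^2$ with $k$ fixed. Both $\Phi$ and $b$ are at least $1$ and are
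$1$-Lipschitz for $|\cdot|_1$. Hence they vary by a factor of at most $r$ on the
segment $[\xi',\xi]$, and so does $\Gamma$. On that segment, therefore,
$\Gamma\le r\sqrt{\Gamma(\xi)\Gamma(\xi')}$. From the definitions,
\[
|B|\le2\Gamma,\qquad
|k|\,|\nabla_{\eta,l}\log M|\lesssim\frac1b+|k|\Phi^{s-1}\le\Gamma .
\]
Integrate the second bound along the segment, whose length is at most $r$. The
inequality $|e^a-e^{a'}|\le|a-a'|(e^a+e^{a'})$ then gives the bound \eqref{M3}.
\end{proof}

\subsection{Energy estimate}

Let
\[
\cD=\nu\norm{\nabla MW}_2^2+\|\Gamma^{1/2}MW\|_2^2 .
\]
We apply $M$ to \eqref{W}, pair with $MW$, and take real parts. All terms are
integrable in time, since $m$ is bounded and $\norm u_{X_{t_1}}<\infty$. By
\eqref{coercive}, the left side gives at least
$\frac12\frac d{dt}\norm{MW}_2^2+c\cD$.

The operator $U\partial_x$ is skew-adjoint, so the first term on the right
enters only through the commutator $[M,U]\partial_xW$. Up to a constant, its
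Fourier transform is
$\int k\,(M(\xi)-M(\xi'))\hat U(\zeta)\hat W(\xi')\,d\zeta$, with $k=k'$.
By \eqref{M2}, \eqref{young} and \eqref{U},
\[
|\langle MW,[M,U]\partial_xW\rangle|+|\langle MW,MB(W\cdot\nabla U)\rangle|
\lesssim\norm{\jap\nabla U}_A\|\Gamma^{1/2}MW\|_2^2\lesssim c_0\cD .
\]
For the last term, write
$(v\otimes v)_{\neq}=(v\otimes u_{\neq})_{\neq}+u_{\neq}\otimes v_0$. By
\eqref{M1} and \eqref{young}, and since $\Gamma\ge\sigma$,
\[
\norm{M(v\otimes v)_{\neq}}_2\lesssim\norm v_A\norm{Mu_{\neq}}_2
\lesssim K\epsilon\,\sigma^{-1}\norm{MW}_2
\le K\epsilon\,\sigma^{-3/2}\cD^{1/2}.
\]
After an integration by parts, this term contributes at most
\[
\norm{\nabla MW}_2\norm{M(v\otimes v)_{\neq}}_2
\lesssim K\epsilon\,\nu^{-1/2}\sigma^{-3/2}\cD\lesssim Kc_0\cD .
\]
For $c_0$ small we conclude that $\frac d{dt}\norm{MW}_2^2+c\cD\le0$.

By \eqref{m}, \eqref{jump} and \eqref{short}, the starting value satisfies
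$\norm{MW(T+)}_2\lesssim\nu^{-2}e^{-\beta T^s/2}\epsilon$. Returning from $MW$ to
$Au_{\neq}$ costs a factor $\sigma^{-1}$, so
\begin{equation}\label{long}
\sup_{(T,t]}\norm{u_{\neq}}_A
+\Big(\nu\int_T^t\norm{\nabla u_{\neq}}_A^2\,d\tau\Big)^{1/2}
\lesssim\nu^{-7/3}e^{-\beta T^s/2}\epsilon
\le T^7e^{-\beta T^s/2}\epsilon\lesssim\epsilon .
\end{equation}
The estimates \eqref{v0}, \eqref{short} and \eqref{long} give
$\norm v_{X_{t_1}}\le C\epsilon$ with $C$ independent of $K$. This proves
Proposition \ref{boot}. \qed

\section{Proposition \ref{boot} implies Theorem \ref{thm}}\label{sec:end}

From now on $K$ is fixed and is included in the implicit constants.

\subsection{Local existence and continuation}

Equation \eqref{NS} is equivalent to
$\cL u=(2\nabla\Delta^{-1}\partial_x-e_1)u^2-\PP(u\cdot\nabla u)$, an equation
which propagates $\nabla\cdot u=0$. Let $X$ be the analogue of $X_t$ on an
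interval $[t_0,t_0+\tau]$. By \eqref{alg}, the time integral of the $A$-norm of
the right side is at most
\[
C\tau\norm u_X+C(\tau/\nu)^{1/2}\norm u_X^2 ,
\]
and differences obey the corresponding bound. By \eqref{linear}, Picard
iteration converges in $X$ for a time $\tau$ which depends only on $\nu$ and an
upper bound for $\norm{u(t_0)}_A$. Since
$A\gtrsim\jap t^{-2}\jap\xi^2$, the limit is the usual $H^2$ strong solution,
which is unique, and smooth for $t>0$.

By Duhamel's formula along characteristics, $\norm{v(t)}_A$ is continuous apart
from a downward jump at $T$. Hence $t\mapsto\norm v_{X_t}$ is continuous, and it
starts below $K\epsilon$ if $K$ was chosen large. Proposition \ref{boot} gives
$\norm v_{X_t}\le K\epsilon$ as long as the solution exists. With \eqref{U} this
bounds $\norm u_A$, so the solution is global, and for all $t\ge0$
\begin{equation}\label{global}
\norm v_{X_t}\lesssim\epsilon,\qquad \norm U_{X_t}\lesssim\min(\epsilon\jap t,c_0).
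\end{equation}

If $f$ is independent of $x$, then $\norm f_A$ controls $\norm f_{H^2}$, and
hence $\norm f_4$, at all times. By Lemma \ref{lem:A} it controls
$\norm f_{\G^{\lambda_1}}$ for $t\ge t_\star$. It is therefore enough to prove
\eqref{lift}, \eqref{streak} and \eqref{psiest} in the norm $\norm\cdot_A$.

\subsection{The streak}\label{sec:streak}

Let $\tilde u^j$, $j=1,2,3$, be the differences appearing in \eqref{lift}. They
vanish at $t=0$. They satisfy \eqref{zero} with the same nonlinear terms, and
with $\tilde u^2$ in place of the linear source $u_0^2$. As in
\S\ref{sec:zero},
\[
\norm{\tilde u^2}_{X_t}+\norm{\tilde u^3}_{X_t}\lesssim\nu^{-1}\epsilon^2\le c_0\epsilon,
\qquad
\norm{\tilde u^1}_{X_t}\lesssim\nu^{-1}\big(\norm{\tilde u^2}_{X_t}
+\epsilon c_0+\epsilon^2\big)\lesssim c_0^2 .
\]
This is (i). The first and third bounds in \eqref{streak} are contained in
\eqref{global}.

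For the decay, write $f_*=f_0-f_{00}$. If $\cL f_*=F_*$, then \eqref{energy}
and \eqref{gap} give
\[
\frac d{dt}\norm{f_*}_A^2+\frac\nu2\norm{f_*}_A^2
\le\frac2\nu\norm{|\nabla|^{-1}F_*}_A^2 .
\]
Write the nonlinear terms of \eqref{zero} in divergence form. A product of two
functions of $y$ has no $*$ part, so \eqref{alg} and \eqref{global} give
\[
\norm{(v\otimes v)_*}_A\lesssim\epsilon\norm{v_*}_A+\epsilon^2E,\qquad
\norm{(v_0U)_*}_A\lesssim\epsilon\norm{U_*}_A+c_0\norm{v_*}_A .
\]
Since $\epsilon\le c_0\nu$, we obtain for $c_0$ small
\begin{align*}
\frac d{dt}\norm{v_*}_A^2+\frac\nu4\norm{v_*}_A^2&\lesssim\nu\epsilon^2E^2,\\
\frac d{dt}\norm{U_*}_A^2+\frac\nu4\norm{U_*}_A^2
&\lesssim\nu^{-1}\norm{v_*}_A^2+\nu\epsilon^2E^2 .
\end{align*}
We have $E\lesssim\jap{\nu t}^{-\alpha}$, so integrating these in turn yields
\begin{equation}\label{star}
\norm{v_*}_A\lesssim\epsilon\jap{\nu t}^{-\alpha},\qquad
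\norm{U_*}_A\lesssim c_0\jap{\nu t}^{-\alpha}.
\end{equation}
As $u_0^2=v_*^2$, this completes the proof of \eqref{streak}.

\subsection{The phase and the profile}

Note that $(v\cdot\nabla v^1)_0=\nabla\cdot(u_{\neq}u^1_{\neq})_0$. By
\eqref{zero}, $\psi$ solves \eqref{psi} exactly when $H=t(\psi-U)$ solves
\[
\cL H+v_0\cdot\nabla H=t\,\nabla\cdot(u_{\neq}u^1_{\neq})_0,\qquad H(0)=0 .
\]
By \eqref{linear} and \eqref{bilinear}, the transport term is a perturbation of
relative size $O(c_0)$ in $X_t$. So there is a unique solution in $X_t$, and by
\eqref{alg}
\[
\norm H_{X_t}\lesssim\nu^{-1/2}\epsilon^2\Big(\int_0^t\tau^2E^2\,d\tau\Big)^{1/2}
\lesssim\nu^{-1/2}\epsilon^2\min(t^{3/2},\nu^{-1/2})\lesssim c_0\epsilon\min(t,1).
\]
This proves \eqref{psiest}.

For $t<t_\star\le1$, the $L^2$ versions of \eqref{ED} and \eqref{ID} follow from
\eqref{global}, because the change of variables preserves volume. Now let
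$t\ge t_\star$. We have shown that
$\norm{t\psi}_{\G^{\lambda_1}}\lesssim t\min(\epsilon\jap t,c_0)$. For $t\le T$
this is $O(c_0)$, because $\nu T^2\le1$. For $t>T$ it is $O(c_0t)$. In both cases
\eqref{Phi} gives
\[
|k|\,\norm{t\psi}_{\G^{\lambda_1}}\lesssim c_0\Phi .
\]
The substitution $x\mapsto x+ty$ moves the frequency $(k,\eta,l)$ to
$(k,\eta+kt,l)$. For the further shift by $t\psi$ we use Lemma \ref{lem:comp}.
By \eqref{Phi} and \eqref{par}, for $c_0$ small,
\[
\norm{f(x+ty+t\psi,y,z)}_{\G^{\lambda'}}
\le\big\|e^{(\lambda'\kappa^{-s}+Cc_0^s)\Phi^s}\hat f\big\|_2
\le\big\|e^{(\lambda_1-\delta)\Phi^s}\hat f\big\|_2 .
\]
For $k\ne0$, Lemma \ref{lem:A} and the definition of $A$ give
\[
e^{(\lambda_1-\delta)\Phi^s}\lesssim
\begin{cases}
e^{-\beta\nu t^3}\Phi^{-3}A\le E(t)\Phi^{-3}A,&t_\star\le t\le T,\\
e^{-\delta(\theta t/2)^s}A\lesssim\jap t^{-2}E(t)A,&t>T .
\end{cases}
\]
Now \eqref{ED} and \eqref{ID} follow from \eqref{global} and \eqref{shortID}.

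\subsection{The $L^4$ estimates}

Let $j\in\{1,3\}$, and put $a_1=c_0$ and $a_3=\epsilon$. The part $u^j_*$ of
$u_0^j$ is controlled by \eqref{star}. The remaining part solves
\[
(\partial_t-\nu\partial_y^2)u^j_{00}=-\partial_y(u^2u^j)_{00}.
\]
The estimates already proved give, for all $t\ge0$,
\[
\norm{(u^2u^j)_{00}}_{L^1(\R)}\lesssim\norm{u^2}_2\norm{u^j}_2
\lesssim\epsilon a_j\jap{\nu t}^{-2}.
\]
The operator $\partial_ye^{\tau\partial_y^2}$ maps $L^1(\R)$ to $L^4(\R)$ with
norm $C\tau^{-7/8}$. Therefore
\[
\norm{u^j_{00}(t)-e^{\nu t\partial_y^2}u^j_{in\,00}}_4
\lesssim\epsilon a_j\int_0^t\big(\nu(t-\tau)\big)^{-7/8}\jap{\nu\tau}^{-2}\,d\tau
\lesssim c_0a_j\jap{\nu t}^{-7/8}.
\]
This gives \eqref{L4} and completes the proof of Theorem \ref{thm}. \qed

\appendix
\section{Streamwise shifts in Gevrey spaces}

Bounds for $e^{i\varphi}$ in spaces with subexponential Fourier weights are a
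classical subject; see for instance \cite{BRS}. The version we need has a short
proof.

\begin{lemma}\label{lem:comp}
Let $\lambda_1>\lambda'$, and let $\varphi(y,z)\in\G^{\lambda_1}$ be real. Then
\[
\norm{f(x+\varphi(y,z),y,z)}_{\G^{\lambda'}}
\le\Big\|\exp\Big(\lambda'|\xi|_1^s
+C\big(|k|\norm\varphi_{\G^{\lambda_1}}\big)^s\Big)\hat f\Big\|_2 .
\]
\end{lemma}

\begin{proof}
The shift multiplies the $k$-th mode in $x$ by $e^{ik\varphi}$. Fix $k$ and put
$a=|k|\norm\varphi_{\G^{\lambda_1}}$, which we may assume positive. Let
$J(\xi)=\exp(\lambda'(a+|\xi|_1)^s)$. For $\xi=\zeta+\xi'$ we have
$|\log J(\xi)-\log J(\xi')|\le\lambda'\min(a^{s-1}|\zeta|_1,|\zeta|_1^s)$, and so
\[
|J(\xi)/J(\xi')-1|\le\lambda'a^{s-1}|\zeta|_1e^{\lambda'|\zeta|_1^s}.
\]
Since $\lambda_1>\lambda'$, Young's inequality shows that
$J(ik\varphi)J^{-1}-ik\varphi$ has norm at most
$Ca^{s-1}|k|\norm\varphi_{\G^{\lambda_1}}=Ca^s$ on $L^2$. Multiplication by
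$ik\varphi$ is bounded and skew-adjoint. Hence
$Je^{ik\varphi}J^{-1}=\exp\big(J(ik\varphi)J^{-1}\big)$ has norm at most
$e^{Ca^s}$. The lemma follows from
$e^{\lambda'|\xi|_1^s}\le J\le e^{\lambda'a^s}e^{\lambda'|\xi|_1^s}$ by summing
the squares over $k$.
\end{proof}

\end{document}
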